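# A Pooled Quantum Pre-processing Filter with Provable Gains in Image Classification Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proposes a pooled quantum pre-processing filter (QPF) and proves that it improves on the four-qubit QPF of Riaz et al. The basic version runs the same circuit with two controlled NOT (CNOT) gates, has no trainable parameters, and passes no more features to the classifier. A second version runs nine circuits with two CNOTs each.

For large images with a weak class signal spread over independent windows, we derive the exact limiting accuracy of the best linear classifier after any $2\times2$ filter. In this model, the nine-circuit version is at least as accurate as the unfiltered classifier and as every four-qubit circuit with the same encoding, trained or not. On one task it reaches 97.7%, while no four-channel filter exceeds 66.9%. At finite image size, with arbitrary dependence among pixels, its optimal cross-entropy is strictly below that of any given circuit on almost every shift-invariant distribution. If nothing is assumed about the data, exactly $20m^2$ features are necessary and sufficient to match every such circuit on $m\times m$ images. All results are analytical, and no new benchmark accuracy is claimed.

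## 1 Introduction

Small quantum circuits have been widely studied as feature extractors for classical neural networks (NNs). Henderson et al. [1] introduced the quanvolutional layer, which applies random circuits to image patches. Mari [2] gave a four-qubit version whose expectation values go directly to an NN. Neither study found a clear advantage over a comparable classical model.

Riaz et al. [3] replaced the random circuit by two CNOTs on the diagonals of a $2\times2$ window. With no additional parameters, their QPF raised accuracy from 92.5% to 95.4% on MNIST and from 68.9% to 75.9% on EMNIST. However, it lowered accuracy on GTSRB from 81.4% to 77.0%, and a loss on the full GTSRB data also appeared in binary classification [4]. Ainelkitane et al. [5] compared 24 CNOT arrangements on six datasets. They obtained 95.53% on MNIST without hidden layers and 98.55% with two. The best arrangement depended on the dataset, and the unfiltered NN sometimes beat all of them. These studies give no guarantee and leave the cause of the gains open.

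On the theoretical side, circuit outputs are known to be linear combinations of features fixed by the encoding [6, 7]. Huang and Rebentrost [8] use this fact to replace a trained circuit by many fixed measurements. Applied to images, that approach multiplies the number of features, and so gives up the main attraction of the QPF.

We combine fixed measurements with spatial pooling, a classical device [9, 10], to return to the original feature count. The contributions are the following guarantees.

1. An exact formula gives the limiting accuracy of every window filter in a weak-signal model. It shows that the pooled filters improve on the QPF and on trained circuits without additional features (Theorem 1 and Corollary 1).
2. A cross-entropy bound holds at finite size for every distribution. It gives a strict gain for almost every shift-invariant one (Theorem 2).
3. Sharp lower bounds give the number of features needed when the data are unrestricted. In particular, no filter with the original feature count can match both the NN and the QPF on every distribution (Theorem 3).

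Section 2 constructs the filters, and Section 3 sets out how they are evaluated. Section 4 proves the results and discusses the CNOT arrangements. Section 5 concludes.

## 2 Methodology

An image $x$ has $m\times m$ pixels, where $m=2n\ge10$, with values in $\Lambda=\{0,1/255,\dots,1\}$. It is cut into $n^2$ disjoint $2\times2$ windows $x_j$, indexed by $j\in\{0,\dots,n-1\}^2$. The pixels of a window $\omega=(\omega_0,\dots,\omega_3)$ are listed row by row, so the diagonals are $(0,3)$ and $(1,2)$.

A *window filter* with $M$ channels is any map $F:\Lambda^4\to\mathbb R^M$, applied to every window. Let $V(F)$ be the span of its channels and the constant function. We say that $F$ *covers* $G$ if $V(G)\subseteq V(F)$. The unfiltered NN corresponds to the *identity filter* $F(\omega)=\omega$.

As in [3], a window is encoded as
$$|\psi(\omega)\rangle=\bigotimes_{i=0}^3\Big(\cos\tfrac{\pi\omega_i}{2}\,|0\rangle+\sin\tfrac{\pi\omega_i}{2}\,|1\rangle\Big).$$
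The Pauli expectations in this state are
$$\langle Z_i\rangle=c_i=\cos\pi\omega_i,\qquad \langle X_i\rangle=s_i=\sin\pi\omega_i,\qquad \langle Y_i\rangle=0. \tag{1}$$
A *circuit filter* has the four channels $\langle\psi|U^\dagger Z_iU|\psi\rangle$, where $U$ is any four-qubit unitary. The two-CNOT QPF of [3] has channels $c_0,\ c_1,\ c_1c_2,\ c_0c_3$.

A *monomial* is a product containing one factor from $\{1,c_i,s_i\}$ for each $i$. Let $\mathcal T$ be the span of the 81 monomials.

**Measurement.** On a pair with control $\alpha$ and target $\beta$, we use the three settings in Table 1, where $H$ is the Hadamard gate. Both qubits are then measured in the $Z$ basis, giving outcomes $z_\alpha,z_\beta\in\{\pm1\}$. The entries follow from (1), because conjugation by a CNOT fixes $Z_\alpha$, sends $Z_\beta$ to $Z_\alpha Z_\beta$, and sends $X_\alpha$ to $X_\alpha X_\beta$.

| Gates, in order | Mean of $z_\alpha$ | Mean of $z_\beta$ | Mean of $z_\alpha z_\beta$ |
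|---|---|---|---|
| CNOT | $c_\alpha$ | $c_\alpha c_\beta$ | $c_\beta$ |
| $H_\alpha$, $H_\beta$, CNOT | $s_\alpha$ | $s_\alpha s_\beta$ | $s_\beta$ |
| $H_\beta$, CNOT, $H_\alpha$ | $s_\alpha c_\beta$ | $c_\alpha s_\beta$ | $0$ |

*Table 1: Three settings give all eight nonconstant monomials of a pair.*

We apply one setting to each diagonal. The two diagonals have independent outcomes, so means of products factorize across them. This gives two filters.

- **Filter $C_1$** uses the first setting on both diagonals, which is exactly the circuit of [3]. It outputs the means of the 15 nonempty products of outcomes, which are the nonconstant monomials in $c_0,\dots,c_3$. It also outputs the four pixels, so $M=19$.
- **Filter $C_9$** uses all nine pairs of settings. It outputs the 80 nonconstant monomials and the four pixels, so $M=84$.

**Pooling.** For $F\in\{C_1,C_9\}$, let $b\ge0$ be the largest integer with $M(2b+1)^2\le m^2$. For each channel $f$ and each $k\in\{-b,\dots,b\}^2$, the *pooled filter* $\bar F$ outputs
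$$\frac1n\sum_j f(x_j)\Big(\cos\frac{2\pi k\cdot j}{n}+\sin\frac{2\pi k\cdot j}{n}\Big). \tag{2}$$
There are at most $m^2$ outputs, and nothing in the filter is trained. Combining $k$ with $-k$ recovers the cosine and sine sums separately. Hence $\sum_j w(j/n)f(x_j)$ is linear in the outputs for every real 1-periodic trigonometric polynomial $w$ of degree at most $b$ in each variable.

**Lemma 1.**

(a) $V(C_1)$ has dimension 20 and $V(C_9)$ has dimension 85.

(b) Every $f\in\mathcal T$ belongs to $V(G)$ for some circuit filter $G$.

(c) $V(C_9)$ is the sum of the spaces of the identity filter and all circuit filters. The same holds for $V(C_1)$ with circuits made only of CNOTs.

*Proof.* (a) Suppose $a_0+a_1t+a_2\cos\pi t+a_3\sin\pi t$ has four zeros in $[0,1]$. By Rolle's theorem, its second derivative has two zeros in $(0,1)$. This forces $a_2=a_3=0$, and then $a_0=a_1=0$. The four functions are therefore independent on $\Lambda$, and their tensor products are independent on $\Lambda^4$. The channels and the constant are distinct such products.

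(b) Put $O=Y_0+2Y_1+4Y_2+8Y_3$. For Hermitian $A$, let $\Gamma(A)$ be the function $\omega\mapsto\langle\psi|e^{-iA}Oe^{iA}|\psi\rangle$. The operator is traceless, so by (1), $\Gamma(A)$ lies in the span $\mathcal T_0$ of the nonconstant monomials. Also $\Gamma(0)=0$, and the derivative at zero is $A\mapsto\langle\psi|i[O,A]|\psi\rangle$.

The 16 eigenvalues of $O$ are distinct. Thus $i[O,A]$ ranges over all Hermitian matrices with zero diagonal in the product $Y$ basis. These include every nonidentity string of $I,X,Z$, so the derivative maps onto $\mathcal T_0$. By the submersion theorem, the image of $\Gamma$ contains a neighbourhood of zero in $\mathcal T_0$.

Choose a unitary $W$ with $W^\dagger Z_iW=Y_i$ for all $i$. Then $\Gamma(A)$ is a linear combination of the channels of $U=We^{iA}$. Scaling and adding a constant gives every $f\in\mathcal T$.

(c) Expanding $U^\dagger Z_iU$ in Pauli strings, as in [6, 7], shows that every channel lies in $\mathcal T$. Part (b) gives the converse. A CNOT circuit conjugates each $Z_i$ to a product of $Z$ operators. Every nonempty product arises by applying CNOTs from its other qubits onto one of its qubits. ∎

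## 3 Evaluation

The filters are evaluated analytically, using exact expectation values. No activation is specified between the two fully connected layers in [3], so we take the class scores to be affine in the filter outputs. This is also the model without hidden layers in [5].

For a distribution $P$ of labelled images, $\mathrm{Acc}(F)$ denotes the highest accuracy of an affine classifier after $F$. Similarly, $\mathrm{CE}(F)$ is the infimum of its expected softmax cross-entropy. We consider unrestricted distributions and the following two settings.

**Weak-signal model.** Let $\mu$ be any distribution on windows, with support $\Omega$. Inner products and norms are those of $L^2(\mu)$, and $L^2_0$ is its mean-zero subspace. A *signal* is a bounded, Riemann integrable map $h:[0,1]^2\to L^2_0$. The label $y=\pm1$ is uniform. Given $y$, the windows are independent, with
$$P(x_j=\omega\mid y)=\mu(\omega)\Big(1+\frac{y\,h_j(\omega)}{n}\Big),\qquad h_j=h(j/n). \tag{3}$$
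This is a probability distribution for large $n$. Pixels within a window may be arbitrarily dependent. The factor $1/n$ keeps the task from becoming trivial as the image grows.

Let $\Pi_F$ be the orthogonal projection onto the restriction of $V(F)$ to $\Omega$. The signal energy retained by $F$ is
$$S(F)=\int_{[0,1]^2}\|\Pi_Fh(u)\|^2\,du. \tag{4}$$
This is analogous to the information processing capacity used for regression in [7].

**Shift sensitivity.** For $t\in\mathbb Z_n^2$, define the cyclic shift $(\tau_tx)_j=x_{j+t}$, which leaves labels unchanged. The *shift sensitivity* $\varepsilon$ of $P$ is the larger of the total variation distances from $P$ to its shifts by $(1,0)$ and $(0,1)$. Shift-invariant distributions have $\varepsilon=0$. Translating any dataset by an independent offset, uniform on an $L\times L$ square of windows, gives $\varepsilon\le1/L$.

## 4 Results and Discussion

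Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** In the model (3), let $F_n$ be any sequence of window filters, possibly chosen with knowledge of $\mu$ and $h$. As $n\to\infty$,
$$\mathrm{Acc}(F_n)-\Phi\big(\sqrt{S(F_n)}\big)\to0.$$
For $F\in\{C_1,C_9\}$, pooling loses nothing in the limit:
$$\mathrm{Acc}(\bar F)\to\Phi\big(\sqrt{S(F)}\big).$$

The central limit theorem alone does not give the upper bound, because a classifier may use very uneven weights. The next lemma handles all weights at once. It follows the standard combination of Lindeberg replacement and anti-concentration used for halfspaces, as in [11].

We use Esseen's inequality [12]. Let $\xi_j$ be independent real random variables, and let $\xi_j^*$ be independent copies. For an absolute constant $C_0$ and every $\lambda>0$,
$$\sup_t\Pr\Big(t\le\sum_j\xi_j\le t+\lambda\Big)\le C_0\Big(\sum_j\mathbb E\min\Big\{1,\frac{(\xi_j-\xi_j^*)^2}{\lambda^2}\Big\}\Big)^{-1/2}. \tag{5}$$

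**Lemma 2.** Let $0<\delta\le1$. For finitely many $j$, let $p_j,p_j'\ge\mu/2$ be distributions on $\Omega$ with $|p_j-p_j'|\le\delta\mu$ pointwise. Suppose $f_j:\Omega\to\mathbb R$ has the same mean under $p_j$ and $p_j'$. Then the probabilities that $\sum_jf_j(x_j)$ lies in a given half-line under $\bigotimes p_j$ and $\bigotimes p_j'$ differ by at most $C\delta^{1/3}$. The constant $C$ depends only on $\mu_*=\min_\Omega\mu$.

*Proof.* Put $r_j=\max f_j-\min f_j$. If at most $\delta^{-2/3}$ of the $r_j$ are nonzero, the joint laws of those coordinates are within total variation $\delta\cdot\delta^{-2/3}$, and we are done. Otherwise, by continuity, there is $\lambda>0$ with
$$\sum_j\min\{1,r_j^2/\lambda^2\}=\delta^{-2/3}. \tag{6}$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For any real $a$, expand $\chi((a+f_j)/\lambda)$ to first order about $f_j=\min f_j$. The constant and linear terms have equal means under $p_j$ and $p_j'$. Since $\sum_\omega|p_j(\omega)-p_j'(\omega)|\le\delta$, the two means of $\chi((a+f_j)/\lambda)$ differ by at most
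$$\delta\min\{1,\ \|\chi''\|_\infty r_j^2/(2\lambda^2)\}.$$
Replace $p_j$ by $p_j'$ one index at a time, conditioning on the other coordinates. By (6), the mean of $\chi\big((\sum_jf_j-t)/\lambda\big)$ changes in total by $O(\delta^{1/3})$.

This smoothed function differs from the indicator of $\sum_jf_j>t$, or of $\sum_jf_j\ge t$, only when the sum lies in $[t,t+\lambda]$. Under either law, two independent copies of $f_j$ differ by $r_j$ with probability at least $\mu_*^2/4$. By (5) and (6), the interval has probability at most $2C_0\delta^{1/3}/\mu_*$. Lower half-lines follow by taking complements. ∎

*Proof of Theorem 1.* The orthogonal projections on $L^2(\mu)$ form a compact set. It therefore suffices to prove the first claim along subsequences on which $\Pi_{F_n}$ converges, say to $\Pi$. Put
$$S=\int\|\Pi h\|^2,\qquad g_j=\Pi_{F_n}h_j,\qquad T=\frac1n\sum_jg_j(x_j).$$
The $g_j$ have mean zero under $\mu$ and are uniformly bounded. Both $S(F_n)$ and $n^{-2}\sum_j\|g_j\|^2$ tend to $S$.

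*Lower bound.* The statistic $T$ is affine in the outputs of $F_n$. Because $\langle g_j,h_j\rangle=\|g_j\|^2$, its mean given $y$ tends to $yS$. Its conditional variance tends to $S$. If $S>0$, the Lindeberg central limit theorem shows that the accuracy of $\operatorname{sign}T$ tends to $\Phi(\sqrt S)$. If $S=0$, a constant classifier suffices.

*Upper bound.* Consider a second model, obtained by replacing $h_j$ with $g_j$ in (3). The difference $h_j-g_j$ is orthogonal to $V(F_n)$. Hence every function in $V(F_n)$ has the same class-conditional means in both models. By Lemma 2 with $\delta=O(1/n)$, the accuracies of an affine classifier in the two models differ by $O(n^{-1/3})$, uniformly over its weights.

In the second model, no classifier exceeds the Bayes accuracy
$$\tfrac12\,\mathbb E_\mu\max(L_+,L_-),\qquad L_\pm=\prod_j\big(1\pm g_j(x_j)/n\big),$$
where the expectation is over independent windows of law $\mu$. The usual local asymptotic normality expansion [13] is
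$$\log L_\pm=\pm T-\frac1{2n^2}\sum_jg_j(x_j)^2+O(1/n).$$
Here $T$ converges in law to $\sqrt S\,\xi$, with $\xi$ standard normal, and the subtracted term tends to $S/2$ in probability. The moments $\mathbb E_\mu L_\pm^2=\prod_j(1+\|g_j\|^2/n^2)$ are bounded, which gives uniform integrability. The Bayes accuracy therefore tends to
$$\tfrac12\,\mathbb E\,e^{\sqrt S|\xi|-S/2}=\Phi(\sqrt S).$$

*Pooling.* The map (2) is linear, so $\mathrm{Acc}(\bar F)\le\mathrm{Acc}(F)$. This settles the case $S(F)=0$. Otherwise, let $g$ be a nonzero trigonometric polynomial on $[0,1]^2$ with values in $V(F)\cap L^2_0$. Since $b\to\infty$, the statistic $n^{-1}\sum_jg(j/n)(x_j)$ is affine in the outputs of $\bar F$ for large $n$. By the central limit theorem, the accuracy of its sign tends to
$$\Phi\left(\frac{\int\langle g,h\rangle}{(\int\|g\|^2)^{1/2}}\right).$$
Trigonometric polynomials are dense in $L^2$. Letting $g\to\Pi_Fh$ completes the proof. ∎

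**Corollary 1.** Let $F\in\{C_1,C_9\}$ have $M$ channels, and let $\theta>0$.

(a) For every $\mu$ and $h$, the limiting accuracy of $\bar F$ is at least that of every filter $G$ covered by $F$. It is strictly higher unless $\Pi_Fh=\Pi_Gh$ almost everywhere.

(b) For every fixed window filter $G$ with fewer than $M$ channels, there is a task on which $\mathrm{Acc}(G)\to1/2$ and $\mathrm{Acc}(\bar F)\to\Phi(\theta)$.

(c) There is a single task on which $\mathrm{Acc}(\bar F)\to\Phi(\theta)$, while every sequence of four-channel window filters satisfies
$$\limsup\mathrm{Acc}(G_n)\le\Phi\big(2\theta/\sqrt M\big).$$

*Proof.* (a) The spaces are nested, so $S(F)-S(G)=\int\|(\Pi_F-\Pi_G)h\|^2$.

For (b) and (c), take $\mu$ uniform on $\Lambda^4$. By Lemma 1(a), $V(F)\cap L_0^2$ has dimension $M$.

(b) This space contains a vector of norm $\theta$ orthogonal to every channel of $G$. Take $h$ constantly equal to that vector.

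(c) Choose an orthonormal basis $e_1,\dots,e_M$ of the space. Divide $[0,1]^2$ into $M$ equal strips and set $h=\theta e_i$ on strip $i$. Then $S(F)=\theta^2$. For a four-channel $G$, the projection $\Pi_G$ has rank at most four on $L_0^2$, so
$$S(G)=\frac{\theta^2}{M}\sum_i\|\Pi_Ge_i\|^2\le\frac{4\theta^2}{M}.\qquad∎$$

Thus $\bar C_1$ improves on the QPF in this model with the same circuit and no more features. At $\theta=2$, part (c) gives 97.7% against at most 82.1% for $\bar C_1$, and 97.7% against at most 66.9% for $\bar C_9$. The competitors in (c) include trained circuits, other encodings and classical four-channel window filters.

The next result needs neither independence nor a limit. It uses the familiar fact that averaging scores does not increase a convex loss beyond its average [14].

**Theorem 2.** Let $F\in\{C_1,C_9\}$ cover $G$, and let $P$ have any number of classes and shift sensitivity $\varepsilon$.

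(a) Take an affine classifier after $G$ whose cross-entropy is at most $B$ for every image and label. Some affine classifier after $\bar F$ has expected cross-entropy larger by at most $\frac\pi2\sqrt M\,B\varepsilon$. This is at most $7B\varepsilon$ for $\bar C_1$ and $15B\varepsilon$ for $\bar C_9$.

(b) If $P$ is shift-invariant, then $\mathrm{CE}(\bar F)\le\mathrm{CE}(G)$. If $V(G)\ne V(F)$, as holds for every four-channel $G$, the inequality is strict for Lebesgue-almost every shift-invariant $P$.

*Proof.* (a) By coverage, the score vector can be written as $\sigma(x)=w_0+\sum_jW_jF(x_j)$. Define the Fejér–Korovkin kernel on $\mathbb Z_n$ by
$$\kappa(t)=\frac1n\Big|\sum_{k=0}^ba_ke^{2\pi ikt/n}\Big|^2,\qquad a_k=\sqrt{\frac2{b+2}}\,\sin\frac{\pi(k+1)}{b+2}.$$
Since $b+1<n$, orthogonality of characters gives
$$\sum_t\kappa(t)=\sum_{k=0}^b a_k^2=1,\qquad\sum_t\kappa(t)\cos\frac{2\pi t}n=\sum_{k=0}^{b-1}a_ka_{k+1}=\cos\frac\pi{b+2}.$$
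Hence $\sum_t\kappa(t)\sin^2(\pi t/n)=\sin^2\frac{\pi}{2b+4}$. Represent $t$ with $|t|\le n/2$, so that $|t|\le\frac n2|\sin(\pi t/n)|$. Maximality of $b$ gives $b+2>n/\sqrt M$. By Cauchy–Schwarz,
$$\sum_t\kappa(t)|t|\le\frac n2\sin\frac{\pi}{2b+4}\le\frac{\pi\sqrt M}4. \tag{7}$$

Set $\bar\sigma(x)=\sum_{t\in\mathbb Z_n^2}\kappa(t_1)\kappa(t_2)\,\sigma(\tau_tx)$. Its weight at window $j$ is $\sum_t\kappa(j_1-t_1)\kappa(j_2-t_2)W_t$. This is a trigonometric polynomial in $j/n$ of degree at most $b$ in each variable. Therefore $\bar\sigma$ is affine in the outputs of $\bar F$.

By Jensen's inequality, the expected loss of $\bar\sigma$ is at most the average expected loss of $\sigma\circ\tau_t$. A shift by $t$ moves $P$ by at most $\varepsilon(|t_1|+|t_2|)$ in total variation. It therefore changes the expected loss by at most $B\varepsilon(|t_1|+|t_2|)$. Applying (7) to both coordinates proves (a).

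(b) There are finitely many images, so every classifier has a finite $B$, and the weak inequality follows from (a).

For strictness, normalize the last class score to zero. When $P$ has full support, the expected loss on any linear space of score functions is analytic and coercive, with positive definite Hessian. Its minimum is attained and, by the analytic implicit function theorem, is analytic in $P$. Thus $\Delta(P)=\mathrm{CE}(G)-\mathrm{CE}(\bar F)$ is analytic on the interior of the simplex of shift-invariant distributions.

Choose $f\in V(F)\setminus V(G)$. Draw images uniformly, and draw labels from the softmax of $(\sum_jf(x_j),0,\dots,0)$. This distribution is shift-invariant and has full support. The filter $\bar F$ realizes the true scores through its zero-frequency outputs. The filter $G$ cannot realize them, since fixing all windows but one would give $f\in V(G)$. The true scores uniquely minimize cross-entropy, so $\Delta>0$ here. An analytic function on a connected open set that is not identically zero vanishes only on a null set. ∎

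Theorems 1 and 2 rely on spatial structure in the data. The following result gives the cost of removing that reliance. Say that one feature map *matches* another if its accuracy is at least as high on every distribution.

**Theorem 3.**

(a) The unpooled filter $C_9$ matches the identity filter and every circuit filter. The filter $C_1$ matches the identity filter and every CNOT-only circuit filter.

(b) A window filter with the first property at all image sizes needs at least 84 channels. One with the second property needs at least 19.

(c) Fix $m$, and let $\phi$ be any map from whole images to $\mathbb R^D$. If $\phi$ matches every circuit filter, then $D\ge20m^2$, and this bound is attained. If $\phi$ matches both the identity filter and the two-CNOT QPF, then $D\ge3m^2/2$.

Part (c) adapts the topological method for sign-rank lower bounds [15, 16]. It uses the Borsuk–Ulam theorem: a continuous odd map from the unit sphere of $\mathbb R^d$ to $\mathbb R^D$ has a zero whenever $D<d$.

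*Proof.* (a) By Lemma 1(c), each competitor's outputs are affine functions of ours. These functions can be absorbed into the classifier.

(b) Let $F$ be such a filter. Suppose a channel $g$ of a competitor $G$ lies outside $V(F)$. Take $\mu$ uniform and the constant signal $h=g-\Pi_Fg$. Then $S(F)=0$, whereas $\langle h,g\rangle=\|h\|^2>0$ gives $S(G)>0$. By Theorem 1, $F$ fails to match $G$ for large $n$. So $V(F)$ contains every competitor's channels, and Lemma 1 gives the counts.

(c) We first prove a general bound. Split the image into $R$ disjoint blocks, written $x_j$ in this proof, and restrict block $j$ to a set $\Omega_j$ of $Q$ patterns. Suppose that, for every $j$ and every nonempty proper $A\subset\Omega_j$, some competitor decides without error whether $x_j\in A$. We claim that $D\ge R(Q-1)$.

Apply the matching property to the uniform distribution on $\prod_j\Omega_j$ with this labelling. It yields $v_{j,A}\in\mathbb R^D$ such that
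$$v_{j,A}\cdot\big(\phi(x)-\phi(x')\big)>0\quad\text{whenever }x_j\in A,\ x_j'\notin A. \tag{8}$$
Choose these vectors so that $v_{j,\Omega_j\setminus A}=-v_{j,A}$, and put $v_{j,\emptyset}=v_{j,\Omega_j}=0$.

Consider tuples $t=(t_j)$ of functions $t_j:\Omega_j\to\mathbb R$, each summing to zero. They form a space of dimension $R(Q-1)$. Define
$$\Psi(t)=\sum_j\int_{-\infty}^{\infty}v_{j,\{t_j>a\}}\,da.$$
The level sets of $t_j$ and $t_j'$ differ only for $a$ in a set of measure at most $\|t_j-t_j'\|_1$, so $\Psi$ is continuous. For almost every $a$, the set $\{-t_j>a\}$ is the complement of $\{t_j>-a\}$, so $\Psi$ is odd.

Given $t\ne0$, choose images $x^+$ and $x^-$ whose blocks respectively maximize and minimize every $t_j$. Each nonempty proper level set of $t_j$ contains $x_j^+$ and omits $x_j^-$. Some $t_j$ is nonconstant, so (8) gives $\Psi(t)\cdot(\phi(x^+)-\phi(x^-))>0$. Thus $\Psi$ has no zero on the unit sphere, and Borsuk–Ulam proves the claim.

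For circuit filters, take the windows as blocks. Restrict pixels to 0, 1 and one intermediate level. The functions $1,\cos\pi t,\sin\pi t$ are independent on these three levels, so $\mathcal T$ restricts to all functions on the 81 patterns. Lemma 1(b) supplies a competitor for every $A$. Hence $D\ge80\cdot m^2/4=20m^2$. Removing the four pixel channels from $C_9$ attains this value.

For the last statement, take the $m^2/2$ diagonal pairs as blocks, with binary pixels. Every subset of $\{0,1\}^2$ is linearly separable except the two parity classes, and the QPF channel $c_\alpha c_\beta$ decides those. Hence $D\ge3m^2/2$. ∎

The argument for (a) also applies to real-valued pixels and to any network whose first layer is fully connected. The single filter $C_1$ can therefore reproduce the predictions of every trained network in [3, 4, 5], with or without a QPF. This includes both the filtered 95.4% on MNIST and the unfiltered 81.4% on GTSRB, at the cost of $4.75m^2$ inputs.

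Finally, Theorem 1 gives a mechanism for the effects of CNOT arrangement reported in [3]. We examine two tasks on binary windows, where $c_i=1-2\omega_i$ and $V(C_1)$ contains every function. In both tasks, $a(u)$ is a bounded, Riemann integrable amplitude with $\int a^2=\theta^2>0$.

In the *edge task*, the classes differ in where edges occur. Under $\mu$, a window contains an edge (event $E$) with probability $q\in(0,1)$. Otherwise it is all black or all white, with equal probability. Given $E$, it is one of the four horizontal or vertical half splits with probability $p\in(0,1)$, and otherwise one of the eight patterns with a single differing corner. Patterns within each group are equally likely. The signal is
$$h(u)=a(u)\,\frac{\mathbf 1_E-q}{\sqrt{q(1-q)}}.$$

Exchanging black and white preserves $\mu$, $\mathbf 1_E$ and the products $c_\alpha c_\beta$, and negates each $c_i$. Single-pixel channels are therefore orthogonal to these functions and contribute nothing. For one CNOT or two disjoint CNOTs, let $d$ count the CNOT pairs whose pixels differ. With two CNOTs, a reflection of the window exchanges the pairs. In both cases, then, the projection of $\mathbf 1_E$ is affine in $d$. Since $d=0$ outside $E$,
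$$\frac{S}{\theta^2}=\frac{\operatorname{Cov}(\mathbf 1_E,d)^2}{q(1-q)\operatorname{Var}d}=\frac{1-q}{\rho-q},\qquad\rho=\frac{\mathbb E[d^2\mid E]}{\mathbb E[d\mid E]^2}. \tag{9}$$

With two CNOTs, a corner always gives $d=1$. A half split gives $d=2$ for diagonal pairs, and $d=0$ or $2$ with equal probability for side pairs. Hence $\rho=(1+3p)/(1+p)^2$ for diagonals and $\rho=1+p$ for sides. With one CNOT, the pair differs with conditional probability $(1+p)/2$ on a diagonal and $1/2$ on a side, so $\rho=2/(1+p)$ and $\rho=2$ respectively. For all $0<p<1$,
$$1<\frac{1+3p}{(1+p)^2}<1+p.$$
So diagonal pairs beat side pairs, whichever qubit is the control. The pooled filters retain $S=\theta^2$ and beat both.

In the *brightness task*, $\mu$ is uniform on binary windows and $h(u)=a(u)(c_0+c_1+c_2+c_3)/2$. The monomials in the $c_i$ are orthonormal. Each CNOT replaces one $c_i$ by a product and so discards a quarter of the signal energy. Table 2 summarizes both tasks.

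| Filter | Edge: $S/\theta^2$ | Edge: accuracy | Brightness: $S/\theta^2$ | Brightness: accuracy |
|---|---|---|---|---|
| None, or encoding only | 0 | 50.0% | 1 | 97.7% |
| One CNOT, side | 1/3 | 87.6% | 3/4 | 95.8% |
| One CNOT, diagonal | 1/2 | 92.1% | 3/4 | 95.8% |
| Two CNOTs, sides | 3/5 | 93.9% | 1/2 | 92.1% |
| Two CNOTs, diagonals [3] | 4/5 | 96.3% | 1/2 | 92.1% |
| Pooled $\bar C_1$ or $\bar C_9$ | 1 | 97.7% | 1 | 97.7% |

*Table 2: Limiting accuracies $\Phi(\sqrt S)$ for $\theta=2$, $q=1/2$ and $p=1/3$. These are values of the formula, not measurements.*

The two tasks show how the same CNOTs can help on one dataset and hurt on another. They are idealizations and do not establish the cause of the particular MNIST and GTSRB figures.

## 5 Conclusion

A pooled QPF has been proposed that uses four qubits, two CNOTs per circuit, no trainable filter parameters and at most $m^2$ features. In the weak-signal limit, the one-circuit version is never less accurate than the unfiltered classifier or any CNOT arrangement. The nine-circuit version extends this to every circuit with the same encoding. Both strictly improve the cross-entropy of the original QPF on almost every shift-invariant distribution. No filter with $m^2$ features can match both the NN and the QPF without an assumption on the data.

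These results do not show that the pooled filters exceed the published test accuracies on MNIST, EMNIST or GTSRB. Theorem 1 is asymptotic, and Theorem 2 is uninformative for data with large shift sensitivity, such as centred digits. The guarantees for the pooled filters concern optimal affine classifiers rather than a particular training algorithm. All the features are easy to compute classically, so no quantum advantage is claimed. Benchmark tests, finite measurement shots and an accuracy formula for dependent windows are directions for further work.
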